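\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[title]{appendix}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{property}{Property}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{\bf Sharp Bounds for the Bias of the First Collision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that we sample from a distribution $p$ over a countable alphabet until some symbol repeats. This is much faster than drawing fresh pairs until one of them matches, but the repeated symbol is no longer distributed in proportion to $p^2$. Arratia and DeSalvo asked how far apart the two laws can be in total variation. They conjectured that the distance is bounded away from one, and proposed its largest value and the extremal distributions. We prove these conjectures. The sharp dimension-free bound is $0.1832\ldots$, and for every finite alphabet size the extremal distribution is unique up to relabeling, with one heavy symbol and a uniform remainder. We also obtain the sharp bounds for the first symbol to appear $r$ times. Next, we treat the harder setup in which two samples are drawn alternately and only matches between the samples count. Here the sharp bound is $0.1998\ldots$, again as conjectured. We close with an application to conditional sampling.
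\end{abstract}

\section{Introduction}

Let $p$ be a distribution over a countable alphabet $\mathcal X$, and suppose that we need two independent observations from $p$ that happen to be equal. One way to get them is to draw a pair, discard it if it does not match, and start over. The common value is then distributed in proportion to $p^2$. A second way is to keep every observation and stop at the first repetition. By the birthday paradox, the second method needs roughly the square root of the number of draws. However, it changes the law of the result. In the example of Arratia and DeSalvo \cite{AD}, a large drawer holds white and black socks in proportions $(3/4,1/4)$. The first method returns a white pair with probability $9/10$, and the second with probability $27/32$.

How large can this bias be? The question arises in algorithms that speed up rejection sampling by searching lists for a match \cite{PDC}. There the alphabet is typically huge, so a useful answer must not depend on its size. The worst case was known for two and three symbols. For general alphabets, even the existence of a bound smaller than one was left as a conjecture in \cite{AD}.

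We determine the worst case exactly. We begin with an unbounded alphabet and derive a dimension-free bound for the first symbol to appear $r$ times, for every $r\ge2$. Next, we fix the alphabet size and identify the extremal distributions. We then turn to two samples that are drawn alternately, like left and right shoes. This is the main technical part of the paper, because the alternation destroys the independence between symbols on which the one-sample argument rests. Finally, we show that all our bounds are tight and apply the two-sample bound to conditional sampling.

\section{Previous Work}

Most of the literature on the birthday problem concerns the time of the first collision. Holst \cite{Holst} treats this and related urn problems by embedding the draws in a Poisson process. Camarri and Pitman \cite{CP} describe the limit laws for unequal probabilities. Collision times between samples of different types are studied in \cite{NS,GH}.

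The law of the colliding symbol was studied by Arratia and DeSalvo \cite{AD}. They showed that the two methods agree only for uniform distributions. They also found the largest total variation distance for two symbols ($0.0608\ldots$) and, by solving a polynomial system, for three symbols ($0.0842\ldots$). Their Conjecture 1 states that the supremum over all distributions is smaller than one. Their Conjectures 2 and 3 state that on every finite alphabet the maximum is attained, uniquely, by one heavy symbol and a uniform remainder. They computed the limiting value $0.1832\ldots$ along this family and conjectured that it is the supremum. For two alternating samples from a common distribution, they conjectured that the supremum is smaller than one and equals the corresponding limit, $0.1998\ldots$. Thus the extremal family and both constants are due to \cite{AD}. Our contribution is the matching upper bounds, the uniqueness of the maximizer, and the extension to $r$-fold repetitions.

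We use several known tools. The Poisson embedding is taken from the works above. We remove the alphabet size by bounding a weighted sum of $\phi(p(u))$ through an extreme value of $\phi$, and we equalize probabilities by concavity. Painsky \cite{Painsky} uses both of these elementary devices for the probabilities of unobserved symbols. In the two-sample setup we use the complete bipartite case of Sidorenko's inequality \cite{Sidorenko}, whose short proof we recall.

\section{Problem Statement}

Let $Z_1,Z_2,\ldots$ be independent observations from $p$. For an integer $r\ge2$, define
\[
\pi_r(u)=\frac{p^r(u)}{\sum_{v\in\mathcal X}p^r(v)} .
\]
This is the law of $Z_1$ given $Z_1=\cdots=Z_r$. Let $Y_r$ be the first symbol to appear $r$ times in the sequence.

In the two-sample setup, odd positions form the left sample and even positions form the right sample. A \emph{match} occurs when an observation equals an earlier observation from the other sample. Let $Y_\times$ be the symbol of the first match. We study the total variation distances
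\[
D_r(p)=\sup_{A\subseteq\mathcal X}\big(\pi_r(A)-P(Y_r\in A)\big),\qquad
D_\times(p)=\sup_{A\subseteq\mathcal X}\big(\pi_2(A)-P(Y_\times\in A)\big).
\]
Both suprema are attained, and their values do not change if we allow only finite sets $A$. Sets of probability zero or one contribute nothing. Hence we consider subsets $A$ of the support of $p$ with $0<p(A)<1$. For such a set we write
\begin{equation}\label{skappa}
s=\Big(\sum_{u\in A}p^r(u)\Big)^{1/r},\qquad
\kappa=\frac1{s^r}\sum_{u\notin A}p^r(u),\qquad\text{so that}\quad \pi_r(A)=\frac1{1+\kappa}.
\end{equation}
In the two-sample setup we use these definitions with $r=2$. Our task is to bound the probability that the collision falls in $A$ from below.

Let $\Gamma_r$ be a sum of $r$ independent standard exponential variables. Let $T$ be the maximum of two such variables, so that $P(T>t)=2e^{-t}-e^{-2t}$. Define
\[
\Phi_r(\kappa)=\E\exp\big(-\kappa\,(\Gamma_r)^r/r!\big),\qquad
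\Phi_\times(\kappa)=\E\exp(-\kappa T^2),
\]
and
\begin{equation}\label{constants}
\ell_r=\max_{\kappa>0}\Big(\frac1{1+\kappa}-\Phi_r(\kappa)\Big),\qquad
\ell_\times=\max_{\kappa>0}\Big(\frac1{1+\kappa}-\Phi_\times(\kappa)\Big).
\end{equation}
Each objective is continuous and tends to zero as $\kappa\to0$ and as $\kappa\to\infty$. Each is positive for small $\kappa$, since $\E(\Gamma_r)^r/r!=\binom{2r-1}{r}>1$ and $\E T^2=7/2$. Therefore the maxima exist and lie in $(0,1)$. The two constants of \cite{AD} are
\begin{align*}
\ell_2&=\max_{\kappa>0}\Big(\frac1{1+\kappa}-\int_0^\infty te^{-t-\kappa t^2/2}\,dt\Big)=0.1832\ldots,\\
\ell_\times&=\max_{\kappa>0}\Big(\frac1{1+\kappa}-\int_0^\infty 2(e^{-t}-e^{-2t})e^{-\kappa t^2}\,dt\Big)=0.1998\ldots.
\end{align*}
Our proofs do not rely on these numerical maximizations. We only need the value at $\kappa=1/4$, which gives
\begin{equation}\label{numeric}
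\ell_\times\ge\frac45-2\sqrt\pi\,\big(e\,\mathrm{erfc}(1)-e^4\,\mathrm{erfc}(2)\big)>0.189 .
\end{equation}
Here $e\,\mathrm{erfc}(1)=0.42758\ldots$ and $e^4\,\mathrm{erfc}(2)=0.25539\ldots$.

\section{Unbounded Alphabet Size}

Let the observations arrive at the points of a unit rate Poisson process. The symbols then arrive in independent Poisson processes with rates $p(u)$. The time of the $r$th arrival in a process of rate $\theta$ has hazard rate
\[
h(\theta,t)=\frac{\theta^rt^{r-1}}{(r-1)!\,e_r(\theta t)},\qquad\text{where}\quad e_r(x)=\sum_{j=0}^{r-1}\frac{x^j}{j!}.
\]
Let $\tau_A$ be the first time at which a symbol of $A$ arrives for the $r$th time. Then $\tau_A$ has hazard rate $\sum_{u\in A}h(p(u),t)$. The times $\tau_A$ and $\tau_{A^c}$ are independent, and
\begin{equation}\label{race}
P(Y_r\in A)=P(\tau_A<\tau_{A^c}).
\end{equation}
The next proposition bounds a sum of hazard rates regardless of the number of terms.

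\begin{proposition}\label{hazard}
Let $(\theta_u)$ be a finite or countable family of positive numbers with $\sum_u\theta_u^r=\theta^r$, where $0<\theta<\infty$. Then, for every $t>0$,
\[
h(\theta,t)\le\sum_u h(\theta_u,t)<\frac{\theta^rt^{r-1}}{(r-1)!}.
\]
The first inequality is strict unless the family has a single member.
\end{proposition}

\begin{proof}
The function $e_r$ is strictly increasing, $e_r(0)=1$, and $\theta_u\le\theta$. Hence $1/e_r(\theta t)\le1/e_r(\theta_ut)<1$, with equality only if $\theta_u=\theta$. Multiply by $\theta_u^rt^{r-1}/(r-1)!$ and sum over $u$.
\end{proof}

Apply the first inequality to $A$ and the second to $A^c$. In the notation of (\ref{skappa}), we find that $\tau_A$ is stochastically at most $\Gamma_r/s$, while
\[
P(\tau_{A^c}>t)>\exp\big(-\kappa(st)^r/r!\big),\qquad t>0 .
\]
Together with (\ref{race}), this proves our first result.

\begin{theorem}\label{T1}
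Let $r\ge2$ and let $p$ be a distribution over a countable alphabet. Every set $A$ with $0<p(A)<1$ satisfies $P(Y_r\in A)>\Phi_r(\kappa)$. Consequently,
\[
D_r(p)<\ell_r .
\]
\end{theorem}

The case $r=2$ proves Conjecture 1 of \cite{AD}. We show in Section \ref{tight} that $\ell_r$ cannot be lowered.

\section{Bounded Alphabet Size}

Now suppose that the alphabet has $k\ge2$ symbols, and put $m=k-1$. For $a>0$, define
\[
p_a=\frac{(a,1,\ldots,1)}{a+m},\qquad
d_{r,k}(a)=\frac{a^r}{a^r+m}-P_{p_a}(Y_r=1).
\]
By symmetry, $D_r(p_a)=|d_{r,k}(a)|$. If $a>1$, then $h(a,t)<a^rh(1,t)$. The share of the first symbol in the total hazard rate is therefore below $a^r/(a^r+m)$ at all times, and $d_{r,k}(a)>0$. In the same way, $d_{r,k}(a)\le0$ for $a\le1$. Since $d_{r,k}$ vanishes at $1$ and at infinity, the maximum
\[
\ell_{r,k}=\max_{a>1}d_{r,k}(a)
\]
exists. To make use of the alphabet size, we replace the second inequality of Proposition \ref{hazard} with the following property.

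\begin{property}\label{concave}
For every $t>0$, the function $y\mapsto h(y^{1/r},t)$ is strictly concave on $[0,\infty)$.
\end{property}

\begin{proof}
It suffices to show that $x^r/e_r(x)$ is strictly concave as a function of $x^r$. Its derivative with respect to $x^r$ is
\[
\frac1{e_r(x)}\Big(1-\frac{x\,e_r'(x)}{r\,e_r(x)}\Big).
\]
The ratio $xe_r'(x)/e_r(x)$ is the mean of the law on $\{0,\ldots,r-1\}$ with weights proportional to $x^j/j!$. It increases with $x$ and stays below $r$. Hence both factors are positive and strictly decreasing.
\end{proof}

\begin{theorem}\label{T2}
Let $r\ge2$ and $k\ge2$. Then the following hold.
\begin{enumerate}
\item The maximum of $D_r(p)$ over all distributions on $k$ symbols is $\ell_{r,k}$.
\item Every maximizer is a permutation of $p_a$ for some $a>1$.
\item For $r=2$, this value of $a$ is unique.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $D_r(p)>0$, and let $A$ be a subset of the support that attains $D_r(p)$. There are at most $m$ probabilities outside $A$. Pad them with zeros to a list of length $m$, and define $b>0$ by $mb^r=\sum_{u\notin A}p^r(u)$. Proposition \ref{hazard} and Property \ref{concave} give
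\begin{equation}\label{twohazards}
\sum_{u\in A}h(p(u),t)\ge h(s,t),\qquad \sum_{u\notin A}h(p(u),t)\le m\,h(b,t).
\end{equation}
Multiplying all the rates by a constant does not change the winner of the race in (\ref{race}). Hence $P(Y_r\in A)\ge P_{p_a}(Y_r=1)$ for $a=s/b$. Also $\pi_r(A)=a^r/(a^r+m)$. It follows that $D_r(p)\le d_{r,k}(a)$, and in particular $a>1$. This proves the first part.

If $|A|>1$, then the first inequality in (\ref{twohazards}) is strict for all $t>0$. If $|A|=1$ and the other $m$ probabilities are not all equal, then the second is strict for all $t>0$. All the times involved have positive densities on $(0,\infty)$, so $D_r(p)<d_{r,k}(a)$ in both cases. This proves the second part. The third part follows from a differential equation for $d_{2,k}$, and is proved in Appendix A.
\end{proof}

Theorem \ref{T2} proves Conjectures 2 and 3 of \cite{AD}. It also shows that $\ell_{r,k}$ is strictly increasing in $k$, because a maximizer has full support.

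\section{Two Alternating Samples}\label{two}

We now turn to $Y_\times$. The side on which an observation falls depends on the number of earlier observations of all symbols. Thus the symbols remain dependent after a Poisson embedding, and (\ref{race}) is no longer a race between independent times. Nevertheless, the conjectured bound holds.

\begin{theorem}\label{T3}
For every distribution $p$ over a countable alphabet, $D_\times(p)\le\ell_\times$.
\end{theorem}

The proof has three steps. We first merge $A$ into a single symbol. We then bound the effect of the other symbols through their collision probability alone. This leaves an inequality in two real parameters.

For the first step, we allow the distribution to put mass on a \emph{blank} symbol, which never matches anything. To \emph{merge} two non-blank symbols of probabilities $p_1,p_2>0$ means to replace them with one symbol of probability $(p_1^2+p_2^2)^{1/2}$, and to move the leftover mass to the blank.

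\begin{proposition}\label{merge}
Suppose that two symbols of $A$ are merged, and that the new symbol is counted in $A$. Then $P(Y_\times\in A)$ does not increase. For every $n$, the probability of a match within the first $n$ observations does not increase either.
\end{proposition}

\begin{proof}
Condition on the set $I$ of positions that hold one of the two symbols, and on all observations outside $I$. Put $x=p_1/(p_1+p_2)$. Before merging, the positions in $I$ independently hold the two symbols with probabilities $x$ and $1-x$. After merging, we may take each of them to be blank with probability
\[
y=1-\big(x^2+(1-x)^2\big)^{1/2},
\]
and to hold the new symbol otherwise. Note that $x(1-x)=y(1-y/2)$.

Take $a$ positions of $I$ on one side and $b$ on the other, where $a\ge b$. If $b=0$, there is no match among them in either model. If $b\ge1$, the probability of no match is
\[
\big(x(1-x)\big)^b\big(x^{a-b}+(1-x)^{a-b}\big)
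\]
before merging, and $y^a+y^b-y^{a+b}$ after merging. For $a>b$, the first expression is at most $y^b$. For $a=b$, it equals $2y^a(1-y/2)^a\le2y^a(1-y^a/2)$. In both cases, merging does not make a match more likely.

Let $\tau\le\infty$ be the time of the first match outside $I$. If $\tau=\infty$, or if the symbol of that match is in $A$, then $Y_\times\in A$ almost surely in both models. Otherwise, $Y_\times\in A$ exactly when there is a match among the positions of $I$ before $\tau$. This proves the first claim. For the second, the case $\tau\le n$ is trivial, and otherwise we use the positions of $I$ up to $n$.
\end{proof}

Fix a finite set $A$ with $0<p(A)<1$. Repeated merging turns it into a single symbol of probability $s$, which we call the \emph{target}. Define
\begin{equation}\label{params}
q=1-s,\qquad \rho=\frac sq,\qquad f=\kappa\rho^2=\frac1{q^2}\sum_{u\notin A}p^2(u).
\end{equation}
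Here $f\in(0,1]$ is the probability that two non-target observations on opposite sides match.

We count the non-target observations that are drawn before the target has appeared on both sides. Let $K$ be their number before its first appearance. Of these, $\lfloor K/2\rfloor$ lie on the side of that appearance and $\lceil K/2\rceil$ lie on the opposite side. Let $J$ be the number of further non-target observations on the opposite side. Each of them is followed by one observation on the first side. Let $B$ count the non-target observations among the latter. Then $K$ is independent of $(J,B)$, and
\[
P(K=j)=P(J=j)=sq^j\quad(j\ge0),\qquad B\mid J\sim\mathrm{Bin}(J,q).
\]
The two counts and their product are
\begin{equation}\label{counts}
M_1=\lceil K/2\rceil+J,\qquad M_2=\lfloor K/2\rfloor+B,\qquad W=M_1M_2 .
\end{equation}
We use the convention $0^0=1$.

\begin{proposition}\label{reduce}
For every finite set $A$ with $0<p(A)<1$, we have $P(Y_\times\in A)\ge\E(1-f)^W$.
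\end{proposition}

\begin{proof}
By Proposition \ref{merge}, we may assume that $A$ consists of the target alone. Condition on its positions. The target is the first to match exactly when there is no match among the $M_1+M_2$ observations counted above. These observations are conditionally independent and identically distributed. Denote them by $x_1,\ldots,x_{M_1}$ and $y_1,\ldots,y_{M_2}$, and let $g(x,y)$ be the indicator that $x$ and $y$ do not match. If $W\ge1$, two applications of Jensen's inequality give
\[
\E\prod_{i,j}g(x_i,y_j)
=\E_{x_1,\ldots,x_{M_1}}\Big(\E_y\prod_ig(x_i,y)\Big)^{M_2}
\ge\Big(\E_y\big(\E_xg(x,y)\big)^{M_1}\Big)^{M_2}
\ge(1-f)^{W}.
\]
The case $W=0$ is trivial.
\end{proof}

The alphabet has now disappeared from the problem. It remains to bound $\E(1-f)^W$, and we do so in two ranges of $\rho$.

\begin{proposition}\label{small}
If $\rho\le8/5$, then $\E(1-f)^W\ge\Phi_\times(\kappa)$.
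\end{proposition}

\begin{proposition}\label{large}
If $\rho\ge8/5$, then $\dfrac1{1+\kappa}-\E(1-f)^W\le0.187$.
\end{proposition}

Proposition \ref{small} becomes an equality as $\rho\to0$, so its proof must keep track of rounding effects. We dominate $M_1+M_2$ by half of a mixed Poisson variable, rounded down, and show that the rounding pays for the Poisson fluctuations. The details are given in Appendix B. Proposition \ref{large} needs only the mean of $W$ and its mass at zero, and is proved in Appendix C.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $A$ be finite with $0<p(A)<1$. By Proposition \ref{reduce},
\[
\pi_2(A)-P(Y_\times\in A)\le\frac1{1+\kappa}-\E(1-f)^W .
\]
If $\rho\le8/5$, the right side is at most $\ell_\times$ by Proposition \ref{small} and (\ref{constants}). Otherwise, it is smaller than $\ell_\times$ by Proposition \ref{large} and (\ref{numeric}).
\end{proof}

\section{Tightness Analysis}\label{tight}

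Our bounds are approached by one heavy symbol and a growing number of equally light ones. For pairs, these limits were computed in \cite{AD}. We include an argument for completeness.

\begin{theorem}\label{T4}
For every $r\ge2$,
\[
\sup_pD_r(p)=\lim_{k\to\infty}\ell_{r,k}=\ell_r .
\]
In addition, $\sup_pD_\times(p)=\ell_\times$.
\end{theorem}

\begin{proof}
The upper bounds are Theorems \ref{T1} and \ref{T3}. Fix $\kappa>0$.

For one sample, take a symbol of rate $1$ and $m$ symbols of rate $b=(\kappa/m)^{1/r}$. As $m\to\infty$, the cumulative hazard $m\int_0^th(b,x)\,dx$ of the light symbols tends to $\kappa t^r/r!$. By bounded convergence, $d_{r,m+1}(1/b)$ tends to $1/(1+\kappa)-\Phi_r(\kappa)$.

For two samples, take $p=(s,q/m,\ldots,q/m)$ with $\rho=s/q=(\kappa m)^{-1/2}$, and let $A$ consist of the first symbol. Then $\pi_2(A)=1/(1+\kappa)$. As $m\to\infty$, the pair $(\rho K,\rho J)$ converges in law to independent standard exponential variables $(E_1,E_2)$. Also $\E\,\rho(J-B)=s\to0$. Since $E_1/2+E_2$ has the law of $T$, the pair $(\rho M_1,\rho M_2)$ converges in law to $(T,T)$.

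Let $Q$ be the number of distinct symbols among the $M_1$ observations. Then $\E(M_1-Q)\le\E M_1^2/(2m)=O(1)$, so $(\rho Q,\rho M_2)$ has the same limit. Therefore
\[
P(Y_\times\in A)=\E(1-Q/m)^{M_2}\longrightarrow\E e^{-\kappa T^2}=\Phi_\times(\kappa).
\]
Maximizing over $\kappa$ completes the proof.
\end{proof}

\section{Application to Conditional Sampling}

Let $V$ and $V'$ be independent random objects. Suppose that each determines a discrete key, and that both keys have law $p$. We would like to sample $(V,V')$ given that the keys agree. Plain rejection sampling generates $2/\|p\|_2^2$ objects on average. Instead, we may generate independent copies of $V$ and $V'$ alternately and stop at the first match between the two lists. We then return the last object together with its earliest partner.

\begin{proposition}
The returned pair is within total variation distance $\ell_\times$ of the desired conditional law, and no smaller constant holds for all $p$. The expected number of generated objects is at most $3/\|p\|_2-1$.
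\end{proposition}

\begin{proof}
The selection rule depends only on the keys. Hence, given their common key, the two returned objects have the correct conditional law. The distance is therefore exactly $D_\times(p)$, and the first claim follows from Theorem \ref{T4}.

For the second claim, merge a finite set $A$ into one target. By Proposition \ref{merge}, the number of generated objects is stochastically at most the time at which the target matches. This time is $K+2J+2$, with mean $3/s-1$. Now let $A$ increase to the support of $p$.
\end{proof}

\section{Discussion}

We have determined the largest bias of the first collision, in one sample and between two alternating samples from a common distribution. In both setups the bias stays below one fifth, whatever the size of the alphabet. For one sample, we have also found the extremal distribution for every finite alphabet. In the drawer example of the introduction the bias is $0.05625$. No choice of colors and proportions can raise it to $\ell_2=0.1832\ldots$, and a single heavy color among many light ones comes arbitrarily close.

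The bias grows for longer repetitions. Taking $\kappa=2^{-r}$ in (\ref{constants}) and using Stirling's formula shows that $\ell_r\to1$ as $r\to\infty$. For two samples, Proposition \ref{reduce} discards the alphabet size, so our argument does not identify the extremal distribution on a fixed finite alphabet. That question remains open.

\begin{appendices}

\section{A Proof for Part 3 of Theorem \ref{T2}}

Write $d=d_{2,k}$. We show that $d$ has only one critical point in $(1,\infty)$. Define
\[
I_j(a)=\int_0^\infty t^je^{-(a+m)t}(1+t)^m\,dt,\qquad j=0,1 .
\]
By (\ref{race}), $d(a)=a^2/(a^2+m)-a^2I_1(a)$. Integrating the derivative of $(1+t)^{m+1}e^{-(a+m)t}$ gives
\[
(a+m)I_1=1-(a-1)I_0 .
\]
Differentiate this identity, use $I_0'=-I_1$, and eliminate $I_0$. We obtain
\[
(a-1)(a+m)I_1'=(a^2-2a+2+m)I_1-1 .
\]
In terms of $d$, this reads $d'=c\,(d-\psi)$ on $(1,\infty)$, where
\[
c(a)=\frac{a^3+3ma-2m}{a(a-1)(a+m)}>0,\qquad
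\psi(a)=\frac{2ma^3(a-1)^2}{(a^2+m)^2(a^3+3ma-2m)} .
\]
Now
\[
\frac{2m}{\psi(a)}=\frac{(a^2+m)^2}{a^3}\Big(\frac{a^3}{(a-1)^2}+\frac{3m}{a-1}+\frac m{(a-1)^2}\Big).
\]
As functions of $\log a$, the powers of $a$ and the function $1/(a-1)$ are log-convex, and $a^2+m$ is strictly log-convex. Sums and products preserve log-convexity. Hence $\psi$ is strictly log-concave in $\log a$. It vanishes at $1$ and at infinity, so there is $a_0>1$ with $\psi'>0$ on $(1,a_0)$ and $\psi'<0$ on $(a_0,\infty)$.

Let $\mu(a)=\exp\int_2^ac(x)\,dx$ and $F=(d-\psi)/\mu$. Then $F$ has the sign of $d'$, and $F'=-\psi'/\mu$. Thus $F$ strictly decreases on $(1,a_0]$ and strictly increases afterwards. If $F$ were nonnegative at some point of $[a_0,\infty)$, then $d$ would increase from that point on. This is impossible, since $d$ is positive and tends to zero. Hence $F$ has at most one zero, and the maximizer of $d$ is unique. \qed

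\section{A Proof for Proposition \ref{small}}

Let $L=M_1+M_2=K+J+B$, and define $v(n)=\lfloor n^2/4\rfloor$. Then $W\le v(L)$. The proof combines three properties. Define
\[
\varphi=\frac s2+\sqrt{1+\frac{s^2}4},\qquad
\theta_1=(q\varphi)^{-1/2}-1,\qquad \theta_2=q^{-1/2}-1 .
\]
We have $\varphi>1$ and
\[
\frac1\varphi=\sqrt{1+\frac{s^2}4}-\frac s2\ge\frac{1+q}2\ge\Big(\frac{1+\sqrt q}2\Big)^2 .
\]
It follows that $0<\theta_1\le\theta_2\le2\theta_1$. Therefore $2e^{-\theta_1x}-e^{-\theta_2x}$ decreases from one to zero on $[0,\infty)$, and there is a random variable $\xi$ with
\[
P(\xi>x)=2e^{-\theta_1x}-e^{-\theta_2x}.
\]

\begin{property}\label{dominate}
Given $\xi$, let $N$ be Poisson with mean $\xi$. Then $L$ is stochastically at most $\lfloor N/2\rfloor$.
\end{property}

\begin{proof}
Let $R_n=P(L\ge n)$, so that $R_n=1$ for $n\le0$. With probability $s$ we have $J=0$ and $L=K$. Otherwise, the first round after the first appearance of the target contributes either one or two non-target observations. These cases have probabilities $sq$ and $q^2$, and then the count $J+B$ starts afresh. Hence
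\[
R_n=sq^n+sqR_{n-1}+q^2R_{n-2},\qquad n\ge1 .
\]
The sequence $U_n=q^{-n}R_n+1$ satisfies $U_0=2$, $U_1=2+s$, and $U_n=sU_{n-1}+U_{n-2}$ for $n\ge2$. Since $\varphi^2=s\varphi+1$ and $2\varphi\ge2+s$, induction gives $U_n\le2\varphi^n$. Thus, for $n\ge1$,
\[
R_n\le2(q\varphi)^n-q^n=2(1+\theta_1)^{-2n}-(1+\theta_2)^{-2n}=P(\xi>\Gamma_{2n})=P(N\ge2n),
\]
where $\Gamma_{2n}$ is independent of $\xi$.
\end{proof}

\begin{property}\label{poisson}
Let $N$ be Poisson with mean $x>0$. For every $f\in[0,1]$,
\[
\E(1-f)^{v(\lfloor N/2\rfloor)}\ge\exp(-fx^2/16).
\]
\end{property}

\begin{proof}
Let $w_j=P(N=j)$ and $C(z)=\E z^{v(\lfloor N/2\rfloor)}$. It suffices to show that
\begin{equation}\label{ode}
C'(z)\le\frac{x^2}{16}\,C(z),\qquad 0<z<1 .
\end{equation}
Indeed, we may then integrate $(\log C)'$ from $1-f$ to $1$, and the case $f=1$ follows by continuity.

Put $g_n=z^{v(n-1)}$ for $n\ge1$. This sequence is non-increasing. We have $v(0)=v(1)=0$, and $v(n)-1\ge v(n-1)$ for $n\ge2$. Hence
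\[
C'(z)\le\sum_{n\ge1}g_n\,v(n)\,(w_{2n}+w_{2n+1}).
\]
On the other hand, the identity $x^2w_{j-2}=j(j-1)w_j$ gives
\[
\frac{x^2}{16}\,C(z)=\frac18\sum_{n\ge1}g_n\big(n(2n-1)w_{2n}+n(2n+1)w_{2n+1}\big).
\]
Let $\epsilon_n=1$ for odd $n$ and $\epsilon_n=0$ for even $n$, so that $8v(n)=2n^2-2\epsilon_n$. Then (\ref{ode}) follows from
\begin{equation}\label{pairing}
\sum_{n\ge1}g_n\,a_nw_{2n}\le\sum_{n\ge1}g_n\,b_nw_{2n+1},\qquad\text{where}\quad a_n=n-2\epsilon_n,\quad b_n=n+2\epsilon_n .
\end{equation}
For every $n\ge2$,
\[
a_n^2\le\frac{2n}{2n+1}\,b_{n-1}b_n .
\]
For even $n$, the right side equals $n^2(2n+2)/(2n+1)\ge n^2$. For odd $n$, it is at least $n(n-1)\ge(n-2)^2$. Since $w_{2n-1}w_{2n+1}=\frac{2n}{2n+1}w_{2n}^2$, the inequality of arithmetic and geometric means yields
\[
a_nw_{2n}\le\tfrac12\big(b_{n-1}w_{2n-1}+b_nw_{2n+1}\big),\qquad n\ge2 .
\]
Multiply by $g_n$, use $g_n\le g_{n-1}$ in the first term on the right, and sum over $n\ge2$. As $a_1<0$, this proves (\ref{pairing}).
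\end{proof}

\begin{property}\label{compare}
Let $\rho\le8/5$ and $\widetilde T=\rho\xi/4$. Then $\E e^{-\kappa\widetilde T^2}\ge\Phi_\times(\kappa)$ for every $\kappa>0$.
\end{property}

\begin{proof}
We first show that $\E\widetilde T^2\le7/2$. Recall that $1/q=1+\rho$, and let $\Omega=\sqrt{(1+\rho)^2+\rho^2/4}$. Then
\[
(1+\theta_1)^2=\Omega-\frac\rho2=1+\frac\rho2+\frac{\rho^2}{4(1+\rho+\Omega)} .
\]
Since $s\le8/13$, we have $\Omega\le1+\rho+\rho s/8\le1+14\rho/13$. Therefore, for $\rho\le8/5$,
\[
320(1+\rho+\Omega)\le640+665\rho\le(40+\rho)^2 .
\]
It follows that
\[
(1+\theta_1)^2\ge1+\frac\rho2+\frac{\rho^2(160-\rho)}{2(40+\rho)^2}=\Big(1+\frac{10\rho}{40+\rho}\Big)^2 ,
\]
and so $\rho/\theta_1\le4+\rho/10$. Also $\rho/\theta_2=1+\sqrt{1+\rho}$. Consequently,
\[
\E\widetilde T^2=\frac14\Big(\frac\rho{\theta_1}\Big)^2-\frac18\Big(\frac\rho{\theta_2}\Big)^2
\le\frac72+\frac14\Big(1+\frac{3\rho}{10}+\frac{\rho^2}{100}-\sqrt{1+\rho}\Big)\le\frac72 .
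\]
The last step uses $\sqrt{1+\rho}\ge1+\rho/3$, which holds for $\rho\le3$.

Next, let $\alpha=4\theta_1/\rho$ and $\beta=4\theta_2/\rho=4/(1+\sqrt{1+\rho})\in(1,2)$. Define
\[
\Delta(t)=P(T>t)-P(\widetilde T>t)=-2e^{-\alpha t}+2e^{-t}+e^{-\beta t}-e^{-2t}.
\]
Integration by parts gives
\[
\E e^{-\kappa\widetilde T^2}-\Phi_\times(\kappa)=\kappa\int_0^\infty 2te^{-\kappa t^2}\Delta(t)\,dt .
\]
If $\alpha\ge1$, then $\Delta\ge0$ on $(0,\infty)$ and we are done. Suppose that $\alpha<1$. By Descartes' rule for exponential sums \cite[Part V]{PS}, the number of real zeros of such a sum is at most the number of sign changes of its coefficients, ordered by exponent. Thus $\Delta$ has at most two real zeros, and one of them is $t=0$. Further, $\Delta$ is negative for large $t$, while
\[
\int_0^\infty2t\Delta(t)\,dt=\frac72-\E\widetilde T^2\ge0 .
\]
Hence there is $t_0>0$ such that $\Delta$ is positive on $(0,t_0)$ and negative on $(t_0,\infty)$. We conclude that
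\[
\int_0^\infty2te^{-\kappa t^2}\Delta(t)\,dt\ge e^{-\kappa t_0^2}\int_0^\infty2t\Delta(t)\,dt\ge0 . \qedhere
\]
\end{proof}

The function $v$ is non-decreasing, and $f\xi^2/16=\kappa\widetilde T^2$ by (\ref{params}). Properties \ref{dominate}, \ref{poisson} and \ref{compare} now give
\[
\E(1-f)^W\ge\E(1-f)^{v(L)}\ge\E(1-f)^{v(\lfloor N/2\rfloor)}\ge\E e^{-f\xi^2/16}\ge\Phi_\times(\kappa).
\]
This proves Proposition \ref{small}. \qed

\section{A Proof for Proposition \ref{large}}

Here $s\ge8/13$ and $q\le5/13$. Summing geometric series, we find
\[
\E\lceil K/2\rceil=\frac1{\rho(1+q)},\qquad
\E\lfloor K/2\rfloor=\frac q{\rho(1+q)},\qquad
\E\lceil K/2\rceil\lfloor K/2\rfloor=\frac1{\rho^2(1+q)},
\]
and
\[
\E J=\frac1\rho,\qquad \E B=\frac q\rho,\qquad \E JB=\frac{1+q}{\rho^2}.
\]
Substituting in (\ref{counts}) gives
\[
\rho^2\,\E W=2+q+\frac q{1+q}\le2+\frac5{13}+\frac5{18}<\frac83 .
\]
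Since $M_2\le M_1$, we have $W=0$ exactly when $K\le1$ and $B=0$. Therefore,
\[
P(W\ge1)=1-\frac{(1-q^2)s}{1-sq}=\frac{q^2(1+s)}{1-sq}\le\frac43\,q^2(1+s).
\]
Bounding every term of a geometric sum after the first by $1-f$ gives
\[
1-(1-f)^W=f\sum_{j=0}^{W-1}(1-f)^j\le f(1-f)W+f^2\,\one(W\ge1).
\]
Take expectations and substitute $f=\kappa\rho^2\le1$. We obtain
\[
1-\E(1-f)^W\le\frac83\kappa-\frac43\kappa^2\rho^2(2-s^2-s^3)
=\frac83\kappa-\frac43\cdot\frac{s^2(2+2s+s^2)}{1-s}\,\kappa^2 .
\]
The factor multiplying $-\kappa^2$ increases with $s$. At $s=8/13$ it equals $\frac43\cdot\frac{64}{65}\cdot\frac{610}{169}>4.73$. Finally, $\kappa/(1+\kappa)\ge\kappa-\kappa^2$, so
\[
\frac1{1+\kappa}-\E(1-f)^W\le\frac53\kappa-3.73\kappa^2\le\frac{25}{36\cdot3.73}<0.187 .
\]
This proves Proposition \ref{large}. \qed

\end{appendices}

\end{document}
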